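\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\rr}{\overline{\operatorname{rk}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Bi-exactness of One-relator Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
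We prove that every subgroup of a one-relator group is bi-exact relative to its cyclic subgroups, and that it is bi-exact if and only if it does not contain $\Z\times\F_2$. As applications, the von Neumann algebra of every one-relator group is semisolid, and it is solid exactly when the group does not contain $\Z\times\F_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal G$ be a family of subgroups of a countable group $\Lambda$. One calls $\Lambda$ \emph{bi-exact relative to $\mathcal G$} if it is exact and admits a map $\mu:\Lambda\to\Prob(\Lambda)$ such that, for all $a,b\in\Lambda$ and $\eps>0$, the set
\[
\{g\in\Lambda : \|\mu(agb)-a\mu(g)\|_1\geq\eps\}
\]
is covered by finitely many sets $sCt$ with $s,t\in\Lambda$ and $C\in\mathcal G$. When $\mathcal G$ contains only the trivial subgroup, $\Lambda$ is called \emph{bi-exact} \cite[Chapter 15]{BO08}.

Ozawa proved that the von Neumann algebra of a bi-exact group is \emph{solid}: every diffuse von Neumann subalgebra has amenable relative commutant \cite{Oz04}. In particular, a bi-exact group cannot contain $\Z\times\F_2$. For Coxeter groups this subgroup is the only obstruction to solidity \cite{BGO25}. In general there are further obstructions to bi-exactness, and even an exact group with solid von Neumann algebra may fail to be bi-exact \cite{Wa26}.

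A \emph{one-relator group} is a group $G=\langle\mathcal A\mid r\rangle$ with $\mathcal A$ finite. These groups are exact \cite{Gu02}, and they are hyperbolic, hence bi-exact, when they have torsion or contain no Baumslag--Solitar subgroup \cite{Ne68,OAI26}. More generally, Kharlampovich and Miasnikov \cite{KM26} showed that a torsion-free one-relator group is hyperbolic relative to the least malnormal family carrying its Baumslag--Solitar subgroups. Together with \cite{Oy23}, this reduces bi-exactness to the members of that family, and settles it when they are amenable. However, the family may consist of the whole group. To our knowledge, the problem of determining which one-relator groups are bi-exact, or have solid von Neumann algebras, has remained open. We solve it by proving a statement that holds for all of them.

\begin{maintheorem}\label{main}
Let $\Lambda$ be any subgroup of a one-relator group. Then $\Lambda$ is bi-exact relative to the family consisting of the trivial subgroup and the infinite cyclic subgroups of $\Lambda$ that commute with a nonabelian free subgroup of $\Lambda$.
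\end{maintheorem}

No finite generation assumption is made on $\Lambda$. The first consequence is the classification we were after.

\begin{maincor}\label{dichotomy}
For a subgroup $\Lambda$ of a one-relator group, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is bi-exact;
\item $L(\Lambda)$ is solid;
\item $\Lambda$ does not contain $\Z\times\F_2$.
\end{enumerate}
\end{maincor}

Thus, within this class, the presence of $\Z\times\F_2$ is detected by the von Neumann algebra and, by \cite{Sa09}, by the measure equivalence class.

The second consequence needs no hypothesis. A finite von Neumann algebra is \emph{semisolid} if every von Neumann subalgebra of type $\mathrm{II}_1$ has amenable relative commutant \cite{Oz06a}.

\begin{maincor}\label{semisolid}
For every one-relator group $G$, the algebra $L(G)$ is semisolid. In particular, every nonamenable subfactor of $L(G)$ is prime.
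\end{maincor}

Primeness of $L(G)$ itself was known for many one-relator groups; see \cite{Fi11,CSS18,Pr26}. Corollary \ref{semisolid} applies to all of their nonamenable subfactors.

Like Guentner's proof of exactness, the proof of Theorem \ref{main} is an induction along the Magnus hierarchy. The permanence results for amalgams in \cite[Section 15.3]{BO08} and \cite{KEY26} require amenable edge groups, whereas here the edge groups are free and may be distorted or even normal. Two statements take the place of this assumption. The first is that a torsion-free one-relator group acts amenably on the Stone--\v Cech boundary of the coset space of a Magnus subgroup (Proposition \ref{magnus}). This kind of amenability can fail for a general malnormal subgroup, even in a free group \cite{Wa26}. The second is a form of bi-exactness of free groups that is uniform over arbitrary families of embeddings of one free group into another (Proposition \ref{twisted}).

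We use several ideas from earlier work. We cut the boundary into invariant measurable pieces and treat each piece separately, as is done with central projections of the bidual in \cite{KEY26} and \cite[Section 2.1]{CY26}. Proposition \ref{twisted} uses the limiting $\R$-trees of Bestvina and Paulin \cite{Be88,Pa88} and valuations of traces in the spirit of Morgan and Shalen \cite{MS84}. It is related to Ozawa's proof of uniform exactness of free groups \cite{Oz26}, which also passes through $\R$-trees. The main algebraic input is the strong inertness of Magnus subgroups, due to Jaikin-Zapirain and Linton \cite{JL25}.

\section{Proof of the Main Result}

All groups whose actions we consider are countable, and the trivial group counts as cyclic. For a countable set $X$, we view $\beta X$ as the space of ultrafilters on $X$ and put $\partial X=\beta X\setminus X$. A property holds \emph{$\omega$-a.e.} if it holds on a member of $\omega$, and a function is \emph{$\omega$-constant} if it is constant on a member of $\omega$. Subsets of $\beta X$ carry the trace of the $\sigma$-algebra generated by the clopen sets.

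Let $\Gamma$ act on a measurable space $\Omega$ and on a countable set $Y$. We say that a class of measurable maps $m:\Omega\to\Prob(Y)$ \emph{contains almost equivariant maps} if for every probability measure $\nu$ on $\Omega$, finite $S\subset\Gamma$ and $\eps>0$, it contains a map with
\begin{equation}\label{almost}
\int_\Omega\|m(\gamma\omega)-\gamma m(\omega)\|_1\,d\nu(\omega)<\eps\qquad\text{for all }\gamma\in S.
\end{equation}
We call $\Omega$ \emph{$\Gamma$-amenable} if there are almost equivariant maps $\Omega\to\Prob(\Gamma)$. This property passes to subgroups of $\Gamma$ and to countable unions of invariant measurable sets. It pulls back along equivariant measurable maps, and it can be tested on the finitely generated subgroups of $\Gamma$. We use these facts freely.

We start with three preliminary lemmas. The first collects standard facts; compare \cite[Section 5.2]{BO08}.

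\begin{lemma}\label{basic}
Let $X$ be a countable $\Gamma$-set and let $\Omega\subset\beta X$ be closed and invariant.
\begin{enumerate}
\item $\Omega$ is $\Gamma$-amenable if and only if $\Gamma\curvearrowright\Omega$ is topologically amenable.
\item Let $\pi:\Omega\to B$ be a continuous invariant map to a compact Hausdorff space. If all fibers of $\pi$ are $\Gamma$-amenable, then so is $\Omega$.
\item If $\Gamma$ is exact and acts on $X$ with amenable stabilizers, then $\beta X$ is $\Gamma$-amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S$ and $\eps$. Let $\mathcal M$ be the convex set of continuous maps $m:\Omega\to\Prob(\Gamma)$ whose values are supported in a common finite set, and put $\Delta_m(\omega)=\sum_{\gamma\in S}\|m(\gamma\omega)-\gamma m(\omega)\|_1$.

(1) Suppose $\Omega$ is $\Gamma$-amenable. Measurable maps can be approximated by members of $\mathcal M$ in $L^1(\nu+\sum_{\gamma\in S}\gamma_*\nu)$, so $\inf_{m\in\mathcal M}\int\Delta_m\,d\nu=0$ for every $\nu$. As $\Delta_m$ is convex in $m$, the Hahn--Banach theorem gives $m\in\mathcal M$ with $\sup\Delta_m<\eps$. The converse is clear.

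(2) By (1) and Tietze's theorem, for each $u\in B$ there is $m_u\in\mathcal M$ with $\Delta_{m_u}<\eps$ on $\pi^{-1}(u)$. By compactness this inequality holds over a neighborhood of $u$. Glue finitely many $m_u$ using a partition of unity on $B$.

(3) Exactness gives nonnegative functions $f_s\in\ell^\infty(\Gamma)$, $s\in\Gamma$, almost all zero, with $\sum_sf_s=1$ and $\sum_s|\gamma f_s-f_{\gamma s}|\le\eps$ for $\gamma\in S$. Averaging over the stabilizers, as in \cite[Section 2.1]{CY26}, gives a unital positive equivariant map $\ell^\infty(\Gamma)\to\ell^\infty(X)=C(\beta X)$. The images of the $f_s$ satisfy the same relations.
\end{proof}

The second lemma is a local version of \cite[Proposition 11]{Oz06b}.

\begin{lemma}\label{reduction}
Let $Y$ be a countable $\Gamma$-set. Let $\Omega_y\subset\Omega$, $y\in Y$, be measurable sets such that $\gamma\Omega_y=\Omega_{\gamma y}$ and $\Omega_y$ is $\Gamma_y$-amenable. Suppose there are almost equivariant maps $m:\Omega\to\Prob(Y)$ with $m(\omega)(y)=0$ whenever $\omega\notin\Omega_y$. Then $\Omega$ is $\Gamma$-amenable.
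\end{lemma}

\begin{proof}
Given $\nu,S,\eps$, take such an $m$ satisfying \eqref{almost}, and a finite $Y_0\subset Y$ with $\int m(\omega)(Y\setminus Y_0)\,d\nu<\eps$. Write $y=s_y\bar y$, where $\bar y$ is a fixed representative of the orbit of $y$. Given measurable maps $n_{\bar y}:\Omega_{\bar y}\to\Prob(\Gamma_{\bar y})$, put
\[
N_y(\omega)=s_yn_{\bar y}(s_y^{-1}\omega)\quad(\omega\in\Omega_y),\qquad M(\omega)=\sum_ym(\omega)(y)N_y(\omega).
\]
Then
\[
\|M(\gamma\omega)-\gamma M(\omega)\|_1\le\|m(\gamma\omega)-\gamma m(\omega)\|_1+\sum_ym(\omega)(y)\,\|N_{\gamma y}(\gamma\omega)-\gamma N_y(\omega)\|_1 .
\]
The last norm equals $\|n_{\bar y}(c\omega')-cn_{\bar y}(\omega')\|_1$, where $c=s_{\gamma y}^{-1}\gamma s_y\in\Gamma_{\bar y}$ and $\omega'=s_y^{-1}\omega$. For $y\in Y_0$ and $\gamma\in S$, only finitely many elements $c$ and finitely many translates of $\nu$ occur. So we can choose the $n_{\bar y}$ such that the sum over $Y_0$ has integral less than $\eps$. The left side then has integral less than $4\eps$.
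\end{proof}

Three special cases will be used repeatedly. In each of them, $\Omega$ is $\Gamma$-amenable.
\begin{itemize}
\item[(R1)] There is an equivariant measurable map from $\Omega$ to a countable $\Gamma$-set whose fiber over each point $y$ is $\Gamma_y$-amenable.
\item[(R2)] $\Omega$ is amenable for a finite index subgroup of $\Gamma$.
\item[(R3)] $\Gamma=\Gamma_1\times\Gamma_2$, the space $\Omega$ is $\Gamma_2$-amenable, and there is a $\Gamma_1$-equivariant, $\Gamma_2$-invariant measurable map from $\Omega$ to a $\Gamma_1$-amenable space.
\end{itemize}
For (R3), take $Y=\Gamma/\Gamma_2$. Whenever we apply it, $\Omega\subset\beta X$ and $\Gamma_2$ is an exact group acting freely on $X$, so $\Gamma_2$-amenability is automatic.

Let $T$ be an $\R$-tree that is a countable union of segments. Let $\widehat T$ be the inverse limit, under nearest point projections, of the convex hulls of the finite subsets of $T$. This is a compact metrizable space, and as a set it is the union of the metric completion of $T$ and its ends at infinite distance. The third lemma is a variant of results in \cite[Section 5.2]{BO08} and \cite[Theorem 19]{Oz26}.

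\begin{lemma}\label{tree}
Let $\Gamma$ act isometrically on $T$. Suppose there is an equivariant measurable map from $\Omega$ to the nonempty finite subsets of $\widehat T$. If $\Omega$ is $\Gamma_y$-amenable for every $y\in T$, then it is $\Gamma$-amenable.
\end{lemma}

\begin{proof}
Enumerate a countable invariant set $Y_0\subset T$ with convex hull $T$, and fix $o\in Y_0$. Let $D\subset\R$ be the $\Q$-span of $1$ and the distances between points of $Y_0$. Put $Y=\{y\in T: d(o,y)\in D\}$. This set is countable and does not depend on $o\in Y_0$, so it is invariant. It contains the branch points of $T$, since these are medians of triples in $Y_0$. Choose a F\o lner sequence $D_n\subset D\cap[n,\infty)$ for the group $D$. We define Borel maps $m_n:\widehat T\to\Prob(Y)$ such that
\begin{equation}\label{pointwise}
\|m_n(\gamma\xi)-\gamma m_n(\xi)\|_1\to0\qquad\text{for all }\gamma\in\Gamma,\ \xi\in\widehat T.
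\end{equation}

If $\xi\in Y$, let $m_n(\xi)=\delta_\xi$.

If $\xi$ is at infinite distance, let $m_n(\xi)$ be uniform on the points of $[o,\xi)$ whose distance from $o$ belongs to $D_n$. For any $o'\in Y_0$, the rays $[o,\xi)$ and $[o',\xi)$ merge at a point of $Y$, after which their parametrizations differ by an element of $D$. Hence replacing $o$ by $o'$ changes $m_n(\xi)$ by an amount tending to $0$.

In the remaining case $T\setminus\{\xi\}$ has one or two components, and each meets $Y_0$. Let $o'$ be the first point of $Y_0$ in one of them. For $\delta\in D_n$, take the point of $[\xi,o']$ whose distance from $\xi$ is the representative in $(0,1/n]$ of $d(\xi,o')+\delta$ modulo $\frac1n\Z$. (If $1/n>d(\xi,o')$, take $o'$.) This point lies in $Y$. Push forward the uniform measure on $D_n$, and average over the components to obtain $m_n(\xi)$. If $o''\in Y_0$ lies in the same component as $o'$, then $[\xi,o']\cap[\xi,o'']=[\xi,q]$ with $q\in Y$, so $d(\xi,o')-d(\xi,o'')\in D$. Again, replacing $o'$ by $o''$ changes $m_n(\xi)$ by an amount tending to $0$.

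The measures $\gamma m_n(\xi)$ and $m_n(\gamma\xi)$ differ only in the choice of base points, so \eqref{pointwise} holds. Average $m_n$ over the finite set attached to $\omega$, and apply dominated convergence and Lemma \ref{reduction} with $\Omega_y=\Omega$.
\end{proof}

For a simplicial action without inversions, it is enough to check the hypothesis at the vertices.

We next prove two results about free groups.

\begin{lemma}\label{rank}
Let $F$ be a finitely generated free group acting on a countable set $X$ with stabilizers of rank at most $k$, where $k\geq1$. For $\omega\in\beta X$ put $F_\omega=\{a\in F: ax=x\text{ for $\omega$-a.e. }x\}$.
\begin{enumerate}
\item Every $F_\omega$ is finitely generated.
\item The set $\{\omega\in\beta X:F_\omega=1\}$ is $F$-amenable.
\end{enumerate}
In particular, $\partial(F/K)$ is $F$-amenable for every finitely generated $K<F$.
\end{lemma}

\begin{proof}
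Let $T$ be the Cayley tree of $F$.

(1) Fix a ball in $T$. For $\omega$-a.e. $x$, the groups $F_\omega$ and $F_x$ identify the same vertices and edges of this ball. So its image in $F_\omega\backslash T$ is isomorphic to a subgraph of $F_x\backslash T$, and has first Betti number at most $k$. These images exhaust $F_\omega\backslash T$, whence $\rk F_\omega\le k$.

(2) By Lemma \ref{basic}(3) we may discard the free orbits of $X$. Let $T_x$ be the minimal subtree of $F_x$. The graph $F_x\backslash T_x$ is finite and has no leaves, so it has at most $2k-2$ vertices of valence at least $3$. Let $T_\omega$ be the subtree spanned by the vertices that lie in $T_x$ for $\omega$-a.e. $x$.

If $T_\omega$ is empty, then the connected sets $T_x$ avoid any given ball $\omega$-a.e., so they converge along $\omega$ to a single end of $T$. Suppose $T_\omega$ is nonempty. By local finiteness, each of its vertices has the same neighbors in $T_\omega$ as in $T_x$ for $\omega$-a.e. $x$. Thus $T_\omega$ has no leaves. If it had $2k-1$ branch vertices, two of them, say $y\neq y'$, would be in the same $F_x$-orbit $\omega$-a.e., giving $1\ne y'y^{-1}\in F_\omega$. So when $F_\omega=1$, the set of ends of $T_\omega$ is finite and nonempty. In both cases we have attached to $\omega$ a nonempty finite subset of $\widehat T$, equivariantly and measurably. Lemma \ref{tree} applies, since $F$ acts freely on $T$.

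For the last assertion, suppose that $a\ne1$ fixes $gK$. Then $g^{-1}$ lies within distance $|a|$ of the minimal subtree of $K$, on which $K$ acts cocompactly. So $a$ fixes only finitely many cosets, and $F_\omega=1$ for every $\omega\in\partial(F/K)$.
\end{proof}

\begin{prop}\label{twisted}
Let $F,E$ be finitely generated free groups and let $\theta_i:F\to E$, $i\in I$, be a countable family of injective homomorphisms. Let $F\times E$ act on $X=I\times E$ by $(a,b)(i,c)=(i,\theta_i(a)cb^{-1})$. For $\omega\in\beta X$ put
\[
Z_\omega=\{h\in F:(i,c)\mapsto c^{-1}\theta_i(h)c\text{ is $\omega$-constant}\}.
\]
Then $\Omega=\{\omega\in\beta X:Z_\omega\text{ is cyclic}\}$ is $(F\times E)$-amenable.
\end{prop}

\begin{proof}
If $K<F$ is cyclic, then $K\times E$ acts on $X$ with cyclic stabilizers, so $\beta X$ is $(K\times E)$-amenable. We may therefore assume that $F$ and $E$ are nonabelian. The set $\Omega$ is invariant. It is closed, because containing two noncommuting elements is an open condition on $Z_\omega$. By Lemma \ref{basic}(2), it suffices to fix $u\in\beta I$ and treat the fiber $\Omega_u$ of $\Omega$ over $u$.

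Embed $E$ in $\mathrm{SL}_2(\Q_2)$ as a discrete subgroup. It then acts freely on the Bruhat--Tits tree, and the translation length $\ell(c)\geq1$ of $c\in E\setminus\{1\}$ satisfies $|\tr c|_2=2^{\ell(c)/2}$; see \cite[Chapter II]{Se80}. Let $\mathcal T$ be the minimal subtree of $E$, on which $E$ acts cocompactly. Put $\ell_i(a)=\ell(\theta_i(a))$, and say that $a,a'\in F\setminus\{1\}$ have the same \emph{scale} if $0<\lim_u\ell_i(a)/\ell_i(a')<\infty$.

\smallskip
\emph{There are only finitely many scales.} All $a\neq1$ with $\lim_u\ell_i(a)<\infty$ have the same scale. Let $a_1,\dots,a_n$ represent distinct other scales, ordered so that $\lim_u\ell_i(a_j)/\ell_i(a_{j+1})=0$. Let $\tau_j$ be the class of $(\tr\theta_i(a_j))_i$ in the ultrapower of the field $\Q_2$ along $u$. Evaluate two distinct monomials at $(\tr\theta_i(a_j))_{j}$. The ratio of their absolute values tends to $0$ or $\infty$ along $u$. So in any nonzero polynomial over $\Q_2$, one term strictly dominates the others for $u$-a.e. $i$. Hence $\tau_1,\dots,\tau_n$ are algebraically independent over $\Q_2$. They lie in the field generated over $\Q_2$ by the matrix entries of the images of a basis of $F$. Therefore $n\le4\rk F$.

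\smallskip
We now show that $\Omega_u$ is $(K\times E)$-amenable for every $K<F$, by induction on the number of scales occurring in $K$. We may assume that $K$ is noncyclic and generated by a finite set $S$. Choose a vertex $y_i\in\mathcal T$ minimizing $\max_{a\in S}d(y_i,\theta_i(a)y_i)$, and let $\lambda_i$ be the minimum.

\smallskip
\emph{Case 1: $\lim_u\lambda_i<\infty$.} Choose $d_i\in E$ such that $d_i^{-1}y_i$ lies in a fixed finite set. Since the action on $\mathcal T$ is proper, the homomorphisms $a\mapsto d_i^{-1}\theta_i(a)d_i$ agree on $K$ with a single embedding $\theta:K\to E$ for all $i$ in some $J\in u$. The map $J\times E\to E$, $(i,c)\mapsto d_i^{-1}c$, is equivariant for the action $(a,b)x=\theta(a)xb^{-1}$ on $E$. If it were $\omega$-constant for some $\omega\in\Omega_u$, then $K<Z_\omega$, which is impossible. So it induces an equivariant map $\Omega_u\to\partial E$. Since $E$ is bi-exact, $\partial E$ is $(E\times E)$-amenable \cite[Proposition 15.2.3]{BO08}, and we are done.

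\smallskip
\emph{Case 2: $\lim_u\lambda_i=\infty$.} Through the $\theta_i$, the group $K$ acts on the ultralimit of the pointed trees $(\mathcal T,d/\lambda_i,y_i)$. Let $y$ be its base point and $T$ the convex hull of $Ky$. By the choice of $\lambda_i$, each point of $T$ is moved a distance at least $1$ by some element of $S$. As $K$ is finitely generated, it contains an element $a_0$ that is hyperbolic on $T$ \cite{Se80,CM87}. In any tree, the translation length of $a$ equals $\max\{0,d(x,a^2x)-d(x,ax)\}$ for every point $x$. So the translation length of $a\in K$ on $T$ is $\lim_u\ell_i(a)/\lambda_i$. It follows that the scale of $a_0$ does not occur in any point stabilizer $K_z$, $z\in T$. By induction, $\Omega_u$ is $(K_z\times E)$-amenable for all $z\in T$.

Fix a vertex $o\in\mathcal T$ and let $\omega\in\Omega_u$. For a nonempty finite set $W\subset K$ and $(i,c)\in X$, project $co$ onto the convex hull of $\theta_i(W)y_i$. After rescaling, this hull is a union of boundedly many segments of bounded length. So the projections converge along $\omega$ to a point in the convex hull of $Wy$. These points are compatible as $W$ varies, and define $\xi(\omega)\in\widehat T$. The map $\xi$ is continuous and $K$-equivariant. It is $E$-invariant, because projections are $1$-Lipschitz and
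\[
d(cb^{-1}o,co)/\lambda_i=d(b^{-1}o,o)/\lambda_i\longrightarrow0\qquad(b\in E).
\]
Lemma \ref{tree}, applied to the action of $K\times E$ on $T$ through $K$, completes the induction.
\end{proof}

We turn to one-relator groups, referring to \cite{LS77} for the classical facts. Let $G=\langle\mathcal A\mid r\rangle$ be torsion-free, with $r$ cyclically reduced. A \emph{Magnus subgroup} is a subgroup generated by a subset of $\mathcal A$ that omits a letter occurring in $r$. It is free on that subset. Write $\rk K$ for the minimal number of generators of $K$, and $\rr K=\max\{\rk K-1,0\}$.

The following inequality is due to Jaikin-Zapirain and Linton \cite{JL25}; see also \cite[Theorem 2.3.3]{LNB25}. Its last consequence goes back to Bagherzadeh \cite{Ba76}. We include a short proof in the case we need.

\begin{lemma}\label{inert}
Let $A$ be a Magnus subgroup of a torsion-free one-relator group $G$, and let $K<G$ be finitely generated. Then
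\begin{equation}\label{inertia}
\sum_{KgA\in K\backslash G/A}\rr(K\cap gAg^{-1})\le\rr K .
\end{equation}
In particular, $A\cap gAg^{-1}$ is cyclic for every $g\notin A$.
\end{lemma}

\begin{proof}
The Cayley complex of $G$ is contractible. The edges labeled by generators of $A$ form a spanning forest whose components are indexed by $G/A$. The relative chain complex therefore gives an exact sequence
\[
0\longrightarrow\C G\longrightarrow(\C G)^n\longrightarrow J\longrightarrow0,\qquad J=\ker(\C[G/A]\to\C),
\]
whose first map is right multiplication by a nonzero vector. The group $G$ is right orderable \cite{Br84,BH72}, so multiplication by a nonzero element of $\C G$ is injective on $\ell^2(G)$ \cite{Li92}. Since $L(K)\otimes_{\C K}\C G$ embeds in $\ell^2(G)$, we get $\Tor_1^{\C K}(L(K),J)=0$. Thus $\Tor_1^{\C K}(L(K),\C[G/A])$ embeds in $\Tor_1^{\C K}(L(K),\C)$. Taking von Neumann dimensions \cite[Chapter 6]{Lu02} yields
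\[
\sum_{KgA}b_1^{(2)}(K\cap gAg^{-1})\le b_1^{(2)}(K)\le\rr K.
\]
For free groups, of finite or infinite rank, $b_1^{(2)}=\rr$. This proves \eqref{inertia}. For the last assertion take $K=A$.
\end{proof}

We recall the Magnus--Moldavanskii splitting in the form we need; see \cite[Section IV.5]{LS77}. Suppose $G$ is torsion-free and not free, so that $r$ involves at least two letters. Let $a$ be any letter of $r$, and let $\alpha$ be its exponent sum.

If $\alpha=0$, put $G'=G$, $r'=r$ and $t=a$. Otherwise, choose another letter $b$ of $r$, with exponent sum $\beta$, and put $G'=G*_{b=t^\alpha}\langle t\rangle$. This is a torsion-free one-relator group on $(\mathcal A\setminus\{b\})\cup\{t\}$. Its relator $r'$ is obtained from $r$ by the substitution $a\mapsto at^{-\beta}$, $b\mapsto t^\alpha$ and cyclic reduction. In both cases $G<G'$, the letter $a$ occurs in $r'$, and $t$ has exponent sum zero in $r'$. Moreover, the Magnus subgroup of $G$ omitting only $a$ lies in the Magnus subgroup of $G'$ omitting only $a$.

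For each generator $y\ne t$ put $y_j=t^jyt^{-j}$. Rewriting $r'$ in these letters gives a cyclically reduced word $s$ with $0<|s|<|r|$. For each $y\ne t$ choose a nonempty interval $I_y\subset\Z$ containing every $j$ such that $y_j$ occurs in $s$. We require that, for one letter $z\neq t$ of $r'$, the interval $I_z$ is the smallest possible. Then
\begin{equation}\label{hnn}
G'=\langle H,t\mid ty_jt^{-1}=y_{j+1}\ \ (j,j+1\in I_y)\rangle,\qquad H=\langle y_j\ (y\neq t,\ j\in I_y)\mid s\rangle,
\end{equation}
is an HNN extension whose associated subgroups $M_-,M_+$ are Magnus subgroups of $H$. We allow infinite intervals, in which case $H$ has infinitely many generators.

\begin{prop}\label{magnus}
Let $G=\langle\mathcal A\mid r\rangle$ be a torsion-free one-relator group, and let $K$ be a finitely generated subgroup of a Magnus subgroup. Then $\partial(G/K)$ is $G$-amenable.
\end{prop}

\begin{proof}
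We use induction on $|r|$. If $G$ is free, apply Lemma \ref{rank}. Otherwise let $a$ be a letter of $r$ omitted by the Magnus subgroup, and form $G'$ as above. Since $G/K\subset G'/K$, it suffices to treat $G'$. Let $A<G'$ be the Magnus subgroup omitting only $a$, so that $K<A$, and consider the map $\partial(G'/K)\to\beta(G'/A)$. Its fiber over the coset $A$ is $\partial(A/K)$. By Lemma \ref{rank} and (R1), the preimage of $G'/A$ is $G'$-amenable. It remains to show that $\partial(G'/A)$ is $G'$-amenable.

Use \eqref{hnn} with $I_y=\Z$ for all $y\ne z$, taking $z=a$ if $t\ne a$. Let $T$ be the Bass--Serre tree and $v$ the vertex corresponding to $H$. We claim that $A$ fixes a point $\xi\in\widehat T$.
\begin{itemize}
\item If $t\ne a$, each generator $y\ne a,t$ has all its conjugates $y_j$ in $M_-\cap M_+$, so it fixes the axis of $t$ pointwise. Let $\xi$ be an end of this axis.
\item If $t=a$, then $t$ occurs in the cyclically reduced word $r'$, so at least two different subscripts occur in $s$. Hence, for $j\in I_z$, the group $t^jAt^{-j}=\langle y_j:y\ne t\rangle$ is a Magnus subgroup of $H$. Let $\xi=t^{-j}v$.
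\end{itemize}
In both cases, every group $H\cap gAg^{-1}$ is conjugate in $H$ into a Magnus subgroup of $H$. Indeed, if $g\xi\ne v$ it fixes an edge at $v$, while if $g\xi=v$ we are in the second case and $g\in Ht^j$.

The map $gA\mapsto g\xi$ extends to a continuous equivariant map $\beta(G'/A)\to\widehat T$. By Lemma \ref{tree}, it suffices to show that $\partial(G'/A)$ is $H$-amenable. Write $H$ as an increasing union of subgroups $H_n$, each generated by finitely many of the $y_j$, including those in $s$. These are one-relator groups with relator $s$, and it is enough to treat a fixed $H_n$.

By Lemma \ref{inert}, the $H_n$-set $G'/A$ is the union of a set with cyclic stabilizers and finitely many orbits $H_n/Q$ with $Q$ finitely generated. The first part is handled by Lemma \ref{basic}(3). Each $Q$ is conjugate in $H$ into a Magnus subgroup of $H$. Being finitely generated, it is conjugate in some $H_m$, $m\ge n$, into a Magnus subgroup of $H_m$. Since $|s|<|r|$, the space $\partial(H_m/Q)$ is $H_m$-amenable. Hence its subset $\partial(H_n/Q)$ is $H_n$-amenable, as required.
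\end{proof}

We need one more piece of notation. Let $\Lambda\times\Lambda$ act on $\Lambda$ by $(a,b)g=agb^{-1}$. For $\omega\in\beta\Lambda$ put
\[
Z_\omega=\{h\in\Lambda:g\mapsto g^{-1}hg\text{ is $\omega$-constant}\},\qquad
\Omega(\Lambda)=\{\omega\in\beta\Lambda:Z_\omega\text{ does not contain }\F_2\}.
\]
The set $Z_\omega$ is a subgroup, and $Z_{(a,b)\omega}=aZ_\omega a^{-1}$. A finitely generated subgroup $F$ lies in $Z_\omega$ exactly when $\omega$ contains a coset $C_\Lambda(F)g$ of its centralizer. Therefore
\begin{equation}\label{omega}
\Omega(\Lambda)=\beta\Lambda\setminus\bigcup\big\{\overline{sC_\Lambda(F)t}: s,t\in\Lambda,\ \F_2\cong F<\Lambda\big\}.
\end{equation}

\begin{prop}\label{induction}
Let $\Lambda$ be a subgroup of a torsion-free one-relator group $G=\langle\mathcal A\mid r\rangle$. Then $\Omega(\Lambda)$ is $(\Lambda\times\Lambda)$-amenable.
\end{prop}

\begin{proof}
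Every subgroup of $G$ is exact \cite{Gu02}, and is either solvable or contains $\F_2$ \cite{KS71}. We may assume that $\Lambda$ contains $\F_2$, so that $\Omega(\Lambda)\subset\partial\Lambda$. If $G$ is free, the conclusion follows from bi-exactness of $\Lambda$. Otherwise we argue by induction on $|r|$.

Replace $G$ by $G'$ and use \eqref{hnn} with all intervals finite. The proposition holds for all subgroups of $H$. Let $T$ be the Bass--Serre tree and $V$ its vertex set. For $\omega\in\beta\Lambda$ put
\[
P_\omega=\{(v,w)\in V\times V: gw=v\text{ for $\omega$-a.e. }g\}.
\]
We divide $\Omega(\Lambda)$ into three invariant measurable sets. Let $\Omega_1$ consist of those $\omega$ that contain a coset $Cg_0$ of a cyclic subgroup $C<\Lambda$. Let $\Omega_2$ consist of the remaining $\omega$ with $P_\omega\ne\emptyset$, and let $\Omega_3$ be the rest.

\smallskip
\emph{Step 1: the set $\Omega_1$.} Since $\omega$ is nonprincipal, any two of its members have infinite intersection. So $C$ is infinite and its commensurability class is determined by $\omega$. This defines an equivariant measurable map from $\Omega_1$ to a countable set. The stabilizer of the class of $C=\langle c\rangle$ is $N\times\Lambda$, where $N$ is the commensurator of $C$ in $\Lambda$.

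Consider the homomorphism $N\to\Q^\times$ sending $h$ to $n/m$ when $hc^mh^{-1}=c^n$ with $m\neq0$. An element of its kernel centralizes a finite index subgroup of $C$. As $\omega$ contains a right coset of that subgroup, the element lies in $Z_\omega$. So the kernel does not contain $\F_2$, and $N$ is solvable. Thus $N\times\Lambda$ acts on $\Lambda$ with amenable stabilizers, and we conclude by Lemma \ref{basic}(3) and (R1).

\smallskip
\emph{Step 2: the set $\Omega_2$.} An isometry is determined on a segment by its values at the endpoints. Hence the first projection identifies $P_\omega$ with the vertex set of a subtree $T_\omega\subset T$. We claim that $T_\omega$ has no vertex of valence at least $3$. There are two $G_v$-orbits of edges at a vertex $v$, so otherwise $T_\omega$ would contain distinct edges $e_1,e_2$ at $v$ in the same $G_v$-orbit. By Lemma \ref{inert} applied to $H$, the group $C=\Lambda\cap G_{e_1}\cap G_{e_2}$ is cyclic. Since $g^{-1}e_1$ and $g^{-1}e_2$ are $\omega$-constant, $\omega$ contains a right coset of $C$. This contradicts $\omega\notin\Omega_1$.

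So $T_\omega$ is a finite path, a ray or a line. Enumerate $V\times V$, and let $m_n(\omega)$ be the uniform measure on the ball of radius $n$ in $P_\omega$ about its first element. Changing the center changes this measure by an amount tending to $0$. Hence $\|m_n(\gamma\omega)-\gamma m_n(\omega)\|_1\to0$ for all $\gamma\in\Lambda\times\Lambda$ and $\omega\in\Omega_2$. By Lemma \ref{reduction}, it suffices to show that each set
\[
\Omega_{v,w}=\{\omega\in\Omega_2:(v,w)\in P_\omega\}
\]
is $(\Lambda_v\times\Lambda_w)$-amenable. If it is nonempty, choose $g_0\in\Lambda$ with $g_0w=v$. The map $g\mapsto gg_0^{-1}$ sends $\Omega_{v,w}$ into $\Omega(\Lambda_v)$, and it is equivariant for the isomorphism $(a,b)\mapsto(a,g_0bg_0^{-1})$ onto $\Lambda_v\times\Lambda_v$. Since $\Lambda_v$ is conjugate into $H$, the induction hypothesis applies.

\smallskip
\emph{Step 3: reducing $\Omega_3$ to edge groups.} For $\omega\in\Omega_3$, the limit $\xi(\omega)=\lim_\omega gw\in\widehat T$ does not depend on $w\in V$. Indeed, if $w$ and $w'$ gave different limits, some fixed edge would lie on $g[w,w']$ for $\omega$-a.e. $g$. As $[w,w']$ is finite, $P_\omega$ would be nonempty. Likewise $\eta(\omega)=\lim_\omega g^{-1}v$ does not depend on $v\in V$. Therefore
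\[
\xi((a,b)\omega)=a\xi(\omega),\qquad\eta((a,b)\omega)=b\eta(\omega).
\]
Applying Lemma \ref{tree} once for each map, we reduce to showing that $\Omega_3$ is $(\Lambda_v\times\Lambda_w)$-amenable for all $v,w\in V$.

The set $\{g:gw\ne v\}$ belongs to every $\omega\in\Omega_3$. For $g$ in this set, let $e(g)$ be the first edge of $[v,gw]$ and $e'(g)$ the first edge of $[w,g^{-1}v]$. The map $e$ is $\Lambda_v$-equivariant and $\Lambda_w$-invariant. Its values lie in the set of edges at $v$, which is $H/M_-\sqcup H/M_+$ once $G_v$ is identified with $H$. By Proposition \ref{magnus} and (R3), the part of $\Omega_3$ where $e$ is not $\omega$-constant is $(\Lambda_v\times\Lambda_w)$-amenable. The same holds for $e'$, with the two factors exchanged. On the remaining part we apply (R1) to the pair of constant values. It is thus enough to show that $\Omega(\Lambda)$ is $(\Lambda_f\times\Lambda_{f'})$-amenable for any two edges $f,f'$ of $T$.

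\smallskip
\emph{Step 4: edge groups.} Let $F<\Lambda_f$ be finitely generated and put $E=G_{f'}$. Both are free of finite rank. Computing $Z_\omega$ in $G$ from now on, put
\[
\Omega'=\{\omega\in\beta G:Z_\omega\cap F\text{ is cyclic}\}.
\]
This set is $(F\times E)$-invariant and contains $\Omega(\Lambda)$. It suffices to show that it is $(F\times E)$-amenable.

First, $F$ acts on the edges of $T$ with stabilizers of bounded rank; compare \cite{Li25}. Indeed, let $f=f_0,f_1,\dots,f_n$ be the edges of a geodesic, and put $K_j=F\cap G_{f_j}$. Then $K_j=K_{j-1}\cap G_{f_j}$. Lemma \ref{inert}, applied in the stabilizer of the common vertex of $f_{j-1}$ and $f_j$, shows inductively that $\rr K_j\le\rr K_{j-1}\le\rr F$.

So Lemma \ref{rank} applies to the $F$-set $Gf'=G/E$. Let $\bar\omega\in\beta(G/E)$ be the image of $\omega\in\Omega'$. The map $\omega\mapsto F_{\bar\omega}$ is measurable, $F$-equivariant and $E$-invariant, with values in the countable set of finitely generated subgroups of $F$. By (R1), it suffices to show that its fiber $\Omega'_K$ over each $K$ is $(N_F(K)\times E)$-amenable.

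For $K=1$, this follows from Lemma \ref{rank}(2) and (R3). If $K\ne1$, then $K$ has finite index in its normalizer $N_F(K)$, so by (R2) we need only consider $K\times E$. As $K$ is finitely generated, every $\omega\in\Omega'_K$ contains the set
\[
X=\{g\in G:g^{-1}Kg<E\}.
\]
Write $X=\bigsqcup_{i\in I}g_iE$, and define embeddings $\theta_i:K\to E$ by $\theta_i(a)=g_i^{-1}ag_i$. For $a\in K$ and $b,c\in E$ we have
\[
a(g_ic)b^{-1}=g_i\theta_i(a)cb^{-1},\qquad(g_ic)^{-1}a(g_ic)=c^{-1}\theta_i(a)c .
\]
Thus $X$ is the $(K\times E)$-set of Proposition \ref{twisted}, and the subgroup attached to $\omega$ there is $Z_\omega\cap K$, which is cyclic. That proposition finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda<G$, where $G$ is a one-relator group. If $G$ has torsion, it is hyperbolic \cite{Ne68}, so $G$ and its subgroups are bi-exact. Amenable groups are also bi-exact. We may thus assume that $G$ is torsion-free and that $\Lambda$ contains $\F_2$.

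By \cite[Proposition 15.2.3]{BO08}, an exact group $\Lambda$ is bi-exact relative to $\mathcal G$ if and only if $\Lambda\times\Lambda$ acts topologically amenably on the complement in $\beta\Lambda$ of the closures of the sets $sCt$, $C\in\mathcal G$. So \eqref{omega}, Proposition \ref{induction} and Lemma \ref{basic}(1) show that $\Lambda$ is bi-exact relative to the centralizers $C=C_\Lambda(F)$, where $\F_2\cong F<\Lambda$.

It remains to see that each such $C$ is cyclic. As $F$ has trivial center, $C\times F$ embeds in $G$, which has cohomological dimension at most $2$. Since $\operatorname{cd}(C\times F)=\operatorname{cd}C+1$ \cite[Theorem 5.5]{Bi81}, the group $C$ is free by the Stallings--Swan theorem. One-relator groups are coherent \cite{JL25} and $\F_2\times\F_2$ is not. Hence $C$ is trivial or infinite cyclic.
\end{proof}

\subsection{The corollaries and an example}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
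The implication (1)$\Rightarrow$(2) is Ozawa's theorem \cite{Oz04}. If $\Z\times\F_2<\Lambda$, then the relative commutant of $L(\Z)$ contains $L(\F_2)$, which gives (2)$\Rightarrow$(3). Under (3), the family in Theorem \ref{main} contains only the trivial subgroup, which gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{semisolid}]
We use \cite[Theorem 15.1.5]{BO08}: if $G$ is bi-exact relative to $\mathcal G$ and $P\subset L(G)$ has nonamenable relative commutant, then a corner of $P$ embeds into $L(C)$ inside $L(G)$ for some $C\in\mathcal G$. By Theorem \ref{main} we may take all $L(C)$ abelian, so such a $P$ is not of type $\mathrm{II}_1$. If a subfactor of $L(G)$ is a tensor product of two $\mathrm{II}_1$ factors, it follows that both are amenable, and so is the subfactor.
\end{proof}

We close with a group to which Corollary \ref{dichotomy} applies and for which the peripheral family of \cite{KM26} consists of the whole group. Consider the Baumslag--Gersten group
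\[
G=\langle a,b,t\mid bab^{-1}=a^2,\ tat^{-1}=b\rangle,
\]
which has one relator after eliminating $b$. It is an HNN extension of the solvable Baumslag--Solitar group $H=\langle a,b\rangle$. A malnormal subgroup containing $H$ must contain $t$, and so equals $G$.

In $H$, the subgroup $\langle b\rangle$ is malnormal and meets every conjugate of $\langle a\rangle$ trivially. Hence segments of length $3$ in the Bass--Serre tree have trivial pointwise stabilizer. The centralizer of a nontrivial element therefore either preserves a bounded subtree or acts faithfully on a line, and in both cases it is solvable. So $G$ does not contain $\Z\times\F_2$. It follows that $G$ is bi-exact and $L(G)$ is solid.

\end{document}
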